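\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\fM}{\mathfrak M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sC}{\mathsf C}
\newcommand{\ls}{\lesssim}

\title[Incompressible limit in MHD for $H^s$ data]
{The Incompressible Limit of Ideal Magneto-Hydrodynamics with perfectly conducting boundary for initial data in $H^s$, $s>5/2$}
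\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study compressible ideal Magneto-Hydrodynamics in a half-space bounded by a perfectly conducting wall. We prove that initial data bounded in $H^s$, for any real $s>5/2$, generate classical solutions on a time interval independent of the Mach number, and that these solutions converge, with a rate, to the incompressible flow. The data may be ill prepared, they satisfy only the natural compatibility conditions, and the magnetic field may vanish. Earlier results required at least six derivatives, or additional boundary conditions on the data. The Lipschitz estimate that we obtain is false for $s=5/2$.
\end{abstract}

\maketitle

\section{Introduction}

The isentropic motion of an inviscid, perfectly conducting fluid is described by the system of ideal Magneto-Hydrodynamics (MHD)
\begin{subequations}\label{mhd}
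\begin{align}
\rho_p(\p_t+v\cdot\nabla)p+\rho\nabla\cdot v&=0,\\
\rho(\p_t+v\cdot\nabla)v+\la^2\nabla p+H\times(\nabla\times H)&=0,\label{mhd2}\\
(\p_t+v\cdot\nabla)H-(H\cdot\nabla)v+H\nabla\cdot v&=0,\qquad \nabla\cdot H=0.\label{mhd3}
\end{align}
\end{subequations}
The unknowns are the pressure $p$, the velocity $v$ and the magnetic field $H$. The density $\rho=\rho(p)$ is a $C^\infty$ function on an open interval $I\ni0$, with $\rho>0$ and $\rho_p>0$. The parameter $\la\ge1$ is the inverse of the Mach number. The fluid fills $\Omega=\{x\in\R^3:x_1>0\}$, and on $\Gamma=\p\Omega$ we impose the conditions of a perfectly conducting wall,
\begin{equation}\label{bc}
v_1=0,\qquad H_1=0.
\end{equation}
We write $Q_T=(0,T)\times\Omega$. As $\la\to\infty$ one expects to obtain, with $\overline\rho=\rho(0)$,
\begin{equation}\label{limit}
\begin{aligned}
&\overline\rho(\p_t+v^\infty\cdot\nabla)v^\infty-(H^\infty\cdot\nabla)H^\infty+\nabla\pi=0,\qquad
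(\p_t+v^\infty\cdot\nabla)H^\infty=(H^\infty\cdot\nabla)v^\infty,\\
&\nabla\cdot v^\infty=\nabla\cdot H^\infty=0\ \text{ in }\Omega,\qquad v_1^\infty=H_1^\infty=0\ \text{ on }\Gamma .
\end{aligned}
\end{equation}

In the whole space, the energy method gives solutions on a time interval independent of $\la$ for data in $H^s$, $s>5/2$, see \cite{KM,Majda}. The wall \eqref{bc} is characteristic, and Ohno and Shirota \cite{OS} showed that the linearized problem does not preserve $H^m(\Omega)$ for $m\ge2$. For this reason the existence theory of Yanagisawa and Matsumura \cite{YM} and Secchi \cite{S02} is set in anisotropic spaces of high order, in which a normal derivative counts as two tangential ones.

The work closest to ours is that of Secchi \cite{S24}. It treats the incompressible limit for \eqref{mhd}, \eqref{bc} with data bounded in $H^m(\Omega)$, where $m\ge6$ is an integer, under compatibility conditions up to order $m-1$. For non-isentropic flows with data in $H^8$, the limit was established by Wang and Zhang \cite{WZ} for well prepared data, and by Ju, Wang and Zhang \cite{JWZ} for general data. Another line of work \cite{S95,JW,S24b} stays in the usual Sobolev spaces, down to $H^3$, by requiring that the data remain smooth after reflection across $\Gamma$. This forces the tangential vorticity and the tangential current to vanish on the wall.

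We prove that the range $s>5/2$ of the whole space is also valid at the wall, uniformly in $\la$, for ill prepared data and with no additional boundary condition (Theorem \ref{th-uniform}). We have not found this range in the literature even for fixed $\la$. The solutions are bounded in $C^{1,\alpha}(\overline\Omega)$, and no Lipschitz bound can hold for $s=5/2$ (Remark \ref{sharp}). The convergence holds in $C^1_b(\overline\Omega)$ after the initial layer, and in weaker norms it holds with a rate (Theorems \ref{th-conv} and \ref{th-wp}). We treat only the isentropic system and the flat wall. We do not address the persistence, on our time interval, of the higher order norms used in \cite{S24}.

Let us describe the difficulty. The reflected data have a corner on $\Gamma$, and a corner with tangential frequency $N$ contains all normal frequencies $M\ge N$. A tangential derivative $\nabla'$ of the equations produces the products of $\nabla'v_1$ and $\nabla'H_1$ with normal derivatives of the solution. At our regularity these coefficients vanish on $\Gamma$ only like $x_1^{s-5/2}$, so conormal derivatives do not control the products, and a factor $\theta=N/M$ has to be gained. We gain it from two facts. First, once the fast waves are removed, the normal flux of energy at these frequencies has relative size $|H|\theta^3$, so this part of the solution stays in a layer of that width. Second, by the induction equation, in this layer the pair $(\nabla'v_1,\nabla'H_1)$ agrees up to $O(\theta)$ with $((\p_t+v\cdot\nabla)\phi,H\cdot\nabla\phi)$, for a function $\phi=O(\theta^2)$ obtained by averaging along the field lines. The dangerous products can then be integrated by parts.

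Several ingredients have predecessors. The reflection is used in \cite{S24b}. Our vorticity estimate exchanges a normal derivative for two time derivatives, as in \cite{WZ}. The gain of half a derivative along field lines appears, for incompressible MHD, in \cite{LZ,Zh,Gi}. The integration by parts is a normal form argument, related to the one-dimensional div-curl estimate of Wang and Zhou \cite{WaZh}. The use of acoustic dispersion to pass to the limit follows \cite{Uk,Ig,DH}.

Section 2 contains the statements. The a priori estimate is proved in Sections 3 and 4, and the three theorems in Sections 5, 6 and 7. The calculus in our anisotropic spaces is collected in the Appendix.

\section{Formulation of the problem, notations and main results}

As in \cite{S24} we use the total pressure $q=\la p+|H|^2/(2\la)$ and the unknown $u=(q,v,H)$. Set
\[
\eps=1/\la,\quad h=\eps H,\quad a=\rho_p/\rho,\quad \Lambda=a^{-1}+|h|^2,\quad D=\p_t+v\cdot\nabla,\quad D_H=H\cdot\nabla .
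\]
Since $p=\eps q-|h|^2/2$, the quantities $\rho,a,\Lambda$ are functions of $\eps u$. For $w=(Q,V,B)\in\R\times\R^3\times\R^3$ let
\[
A_0w=\big(a(Q-h\cdot B),\ \rho V,\ B-a(Q-h\cdot B)h\big),\quad Ew=(0,B,V),\quad \sC(\xi)w=(\xi\cdot V,\xi Q,0),
\]
and $A_j=v_jA_0-H_jE$. These matrices are symmetric and $A_0>0$. For divergence free $H$, system \eqref{mhd} reads
\begin{equation}\label{L}
Lu=0,\qquad L=A_0D-ED_H+\la\sC(\nabla)=A_0\p_t+\sum_{j=1}^3A_j\p_j+\la\sC(\nabla).
\end{equation}
We also put $\cL=A_0^{-1}L=\p_t+\la\sum_j\cM_j(\eps u)\p_j$. Here $\sum_j\cM_j\xi_j=\eps v\cdot\xi+\cT(\xi)$, with
\begin{equation}\label{T}
\cT(\xi)w=\Big(\Lambda\,\xi\cdot V-(h\cdot\xi)\,h\cdot V,\ \ \rho^{-1}\big(\xi Q-(h\cdot\xi)B\big),\ \ (\xi\cdot V)h-(h\cdot\xi)V\Big).
\end{equation}

A prime denotes tangential components, as in $x=(x_1,x')$ and $\nabla'=(\p_2,\p_3)$. We set
\[
u^I=(q,v_1,H_1),\qquad \sigma=|x_1|(1+x_1^2)^{-1/2},\qquad Z=(Z_0,Z_2,Z_3)=(\eps\p_t,\p_2,\p_3).
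\]
The norms of $L^2$ and $L^\infty$ are $\|\cdot\|$ and $\|\cdot\|_\infty$. The spaces $L^2L^\infty$ and $L^\infty L^2$ are mixed spaces, with the outer norm in $x_1$ and the inner norm in $x'$. We write $\tau_yf=f(\cdot-y)$ and $\delta_y=\tau_y-1$.

The letters $M,N,K$ denote dyadic integers. Fix an even $\varphi\in C_c^\infty(-2,2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. Let $P_{\le M}$ and $P'_{\le N}$ be the Fourier multipliers on $\R^3$ with symbols $\varphi(|\xi|/M)$ and $\varphi(|\xi'|/N)$; by convention they vanish when the index is less than $1$. We put $P_M=P_{\le M}-P_{\le M/2}$, $P_{>M}=1-P_{\le M}$, similarly for $P'$, and $f_M=P_Mf$. The Besov space $B^\mu=B^\mu_{2,\infty}(\R^3)$ has the norm $\sup_MM^\mu\|f_M\|$, and $B^\mu(\Omega)$ is the space of restrictions. It is contained in $H^{\mu'}(\Omega)$ for all $\mu'<\mu$. Finally, $P_S$ and $P_G=1-P_S$ are the Helmholtz projections in $L^2(\Omega)$ onto solenoidal fields tangent to $\Gamma$ and onto gradients.

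We call $u_0\in H^s(\Omega)$, $s>5/2$, \emph{compatible} if $\nabla\cdot H_0=0$ and
\begin{equation}\label{compat}
H_1=v_1=\p_tv_1=\p_t^2v_1=0\quad\text{on }\Gamma\text{ at }t=0,
\end{equation}
where the time derivatives are computed from \eqref{L}. We state the results for $s<3$; smoother data are covered by lowering $s$.

\begin{theorem}[Uniform existence and boundedness]\label{th-uniform}
Let $5/2<s<3$, let $R_0>0$, and let $I_0\subset I$ be a compact interval containing $0$. There exist $T,\alpha,R_1>0$ with the following property. Let $\la\ge1$ and let $u_0$ be compatible, with
\begin{equation}\label{data}
\|u_0\|_{H^s(\Omega)}\le R_0,\qquad p_0(\Omega)\subset I_0 .
\end{equation}
Then \eqref{mhd}, \eqref{bc} has a solution $u\in C^1(\overline{Q_T})\cap C([0,T];H^1(\Omega))$ with $u(0)=u_0$, and
\begin{equation}\label{uniform}
\operatorname*{ess\,sup}_{0<t<T}\Big(\|u\|_{C^{1,\alpha}(\overline\Omega)}+\|u\|_{H^{3/2}(\Omega)}+\|Z^2u\|_{B^{s-2}(\Omega)}+\|\sigma^2u\|_{B^s(\Omega)}\Big)\le R_1 .
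\end{equation}
It is unique among the solutions in $W^{1,\infty}(Q_T)\cap C([0,T];L^2(\Omega))$ whose pressure stays in a compact subset of $I$. The solutions issued from two such data, with the same $\la$, satisfy $\|u(t)-\tilde u(t)\|\le R_1\|u_0-\tilde u_0\|$ on $[0,T]$.
\end{theorem}

\begin{remark}[The exponent $5/2$ cannot be included]\label{sharp}
Let $V$ be smooth, divergence free and supported in the unit ball, with $\nabla\times V(0)\ne0$. Take $q_0=0$, $H_0=0$ and
\[
v_0^j(x)=j^{-3/4}\sum_{i=1}^j2^{-i}V\big(2^i(x-e_1)\big).
\]
These data are compatible and well prepared. By almost orthogonality $\|v_0^j\|_{H^{5/2}}\le Cj^{-1/4}$, while $\|\nabla\times v_0^j\|_\infty\ge j^{1/4}/C$. A Lipschitz solution on $[0,T]$ has $H=0$. With $X=\int_0^T\|\nabla v\|_\infty dt$, the vorticity equation gives $\|\nabla\times v_0^j\|_\infty\le e^{CX}\|\nabla\times v(t)\|_\infty$, hence $Tj^{1/4}\le CXe^{CX}$. Thus for $s=5/2$ there is no bound even on $X$, for any $T$ and $\la$, however small the data. This does not exclude solutions in weaker classes. We recall also that \eqref{limit} with $H^\infty=0$ is strongly ill-posed in $H^{5/2}(\R^3)$ \cite{BL}.
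\end{remark}

\begin{theorem}[Convergence for general data]\label{th-conv}
Let $u_0^\la$, $\la\ge1$, be compatible data satisfying \eqref{data}, let $u^\la$ be the solutions, and assume that
\[
e_\la:=\|P_Sv_0^\la-v_0^\infty\|+\|H_0^\la-H_0^\infty\|\to0\qquad\text{as }\la\to\infty.
\]
Then \eqref{limit} has a unique solution in $L^\infty(0,T;C^{1,\alpha}\cap H^1)\cap C([0,T];L^2)$ with data $(v_0^\infty,H_0^\infty)$. For $4<\ell<\infty$ and $1/\ell+1/\tilde\ell=1/2$,
\begin{align}
\|(q^\la,P_Gv^\la)\|_{L^\ell(0,T;W^{1,\tilde\ell}(\Omega))}&\le C_\ell\,\la^{-1/\ell},\label{rate1}\\
\sup_{[0,T]}\|(P_Sv^\la-v^\infty,H^\la-H^\infty)\|&\le C_\ell\,(e_\la+\la^{-1/\ell}).\label{rate2}
\end{align}
Moreover $H^\la\to H^\infty$ in $C([0,T];C^1_b(\overline\Omega))$. If $u_0^\la$ converges in $L^2(\Omega)$, then $u^\la\to(0,v^\infty,H^\infty)$ in $C([t_0,T];C_b^1(\overline\Omega))$ for every $t_0>0$.
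\end{theorem}

\begin{theorem}[Convergence for well prepared data]\label{th-wp}
In the setting of Theorem \ref{th-conv}, assume that $\la\|\nabla q_0^\la\|+\la\|\nabla\cdot v_0^\la\|$ is bounded. Then
\[
\sup_{[0,T]}\big(\|\p_tu^\la\|+\la\|\nabla(q^\la,P_Gv^\la)\|\big)\le C,\qquad
\sup_{[0,T]}\|(P_Sv^\la-v^\infty,H^\la-H^\infty)\|\le C(e_\la+\la^{-1}),
\]
and $u^\la\to(0,v^\infty,H^\infty)$ in $C([0,T];C_b^1(\overline\Omega))$.
\end{theorem}

\section{Preliminary a priori estimates}

We say that $u$, defined on $\R^3$, is \emph{symmetric} if $v_1,H_1$ are odd in $x_1$ and the other components are even. In this section and the next, $u\in C([0,T];H^\infty(\R^3))$ is a symmetric solution of \eqref{L} with $\nabla\cdot H=0$, and $T\le1$. The estimates will be uniform when the data approach a function with a corner on $\Gamma$. We fix
\[
\beta=s-\tfrac52\in(0,\tfrac12),\qquad r=1+\beta,\qquad \gamma=\beta/3,\qquad n=3/\gamma .
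\]

The norms depend on two parameters $R\ge2$ and $\eta\in(0,1]$. For given $M$ and $N$ put
\begin{equation}\label{weights}
\theta=\frac NM,\quad d_N=\Big(\frac{|H|^2\theta^6}{R^2}+\frac{N^{2\gamma}}{M^2}\Big)^{1/2},\quad
m_N=\min\Big\{1,\frac{|x_1|}{d_N}\Big\}^n+N^{-3},\quad \sigma_M=1+M\sigma .
\end{equation}
The function $d_N(t,x)$ is the width of the layer mentioned in the Introduction. Define
\begin{align*}
\|f\|_{Y_M}&=\sup_{N\le M}N^r\big(\|P'_{>N}f\|+\|m_Nf\|\big),& \|f\|_{\cY}&=\sup_MM^{3/2}\|f_M\|_{Y_M},\\
\|f\|_{G_M}&=\|\sigma_M^\beta f\|+\sup_NN^\beta\|P'_Nf\|,& \|f\|_{\cG}&=\sup_MM^{3/2}\|f_M\|_{G_M}.
\end{align*}
The space of multipliers $\fM$ consists of the sums of a constant $c_0$ and a function $f$, with the norm $|c_0|+\sup_NN^r\|P'_Nf\|_{L^\infty L^2}$. Replacing $r$ by $r-\gamma$ we obtain larger spaces $Y_M^-$ and $\fM^-$.

On $\Omega$ we use the $K$-functional $\mathsf K(\tau,f)=\inf_g\big(\|f-g\|_{L^2(\Omega)}+\tau\|g\|_{H^1(\Omega)}\big)$. For $0<\tau\le1$ it is equivalent to $\tau\|f\|_{L^2(\Omega)}+\sup_{|y|\le\tau,\,y_1\ge0}\|f(\cdot+y)-f\|_{L^2(\Omega)}$. We put
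\[
[f]=\sup_{0<\tau\le1}\frac{\mathsf K(\tau,f)}{\tau^{1/2}\omega(\tau)},\qquad \omega(\tau)=\tau^\gamma+\min\{\tau/\eta,\eta/\tau\}^\gamma .
\]
From the description by differences,
\begin{equation}\label{bracket}
[f]\le C\|f\|_{B^{1/2+\beta}},\qquad [fg]\le C\|f\|_\infty[g]+C[f]\|g\|_\infty,\qquad [fg]\le C\|f\|_{W^{1,\infty}}[g].
\end{equation}
With $\zeta=(\zeta^v,\zeta^H)=(\p_1v'-\nabla'v_1,\ \p_1H'-\nabla'H_1)$, the quantity to be estimated is
\[
\cN(t)=\|u\|_{W^{1,\infty}}+\|u\|_{\cY}+\|Z^2u\|_{B^{1/2+\beta}}+[\zeta].
\]

\begin{proposition}\label{apriori}
Let $R_*>0$, and let $\cK_0\ni0$ be a compact subset of $\mathcal U=\{(Q,V,B):Q-|B|^2/2\in I\}$. There exist $R$ and $T$, independent of $\la\ge1$ and $\eta$, with the following property. Suppose that $u_0\in H^\infty(\R^3)$ is symmetric, $\nabla\cdot H_0=0$, $\eps u_0$ takes values in $\cK_0$, and $\cN(0)\le R_*$. Then the smooth solution exists on $[0,T]$, $\eps u$ stays in a fixed compact subset of $\mathcal U$, and $\cN(t)\le R$.
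\end{proposition}

Fix a compact neighborhood $\cK\subset\mathcal U$ of $\cK_0$. Until the end of Section 4 we assume that
\begin{equation}\label{boot}
\eps u\in\cK,\qquad \cN(t)\le R\quad\text{on }[0,T],\qquad \cN(0)\le R_* .
\end{equation}
Constants $C$ depend only on $s$. Constants $C_0$ may also depend on $\rho,\cK,R_*$. Constants $C_R$, and those implicit in $\ls$ and $O(\cdot)$, may depend on $R$ as well. None depends on $\la,\eta,T$ or on the frequencies. A statement such as $f\in\cG$ means $\|f\|_\cG\ls1$.

A \emph{coefficient}, denoted by $c$, is a function $c(\eps,u)$ with $c\in C^\infty([0,1]\times\R^7)$. If $F$ is smooth near $\cK$, then $F(\eps u)=F(0)+\eps c$. Thus $\la A_0$, $\la A_0^{-1}$ and $\la\cM_j$ are coefficients up to additive constants. We write $\p$ for any space derivative, and $\sP$ for any multiplier with symbol $\psi(\xi/M)$, where $\psi$ is smooth and supported in $1/2\le|\xi|\le2$. Since $|DA_0|\ls|\eps Du|\ls1$ and $\nabla\cdot H=0$, we have the energy identity
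\begin{equation}\label{energy}
\frac d{dt}\int A_0w\cdot\tilde w=\int(Lw\cdot\tilde w+w\cdot L\tilde w)+O(\|w\|\|\tilde w\|).
\end{equation}

\begin{lemma}\label{lip}
We have $[\nabla u]\le C_0R^2$ and $\|u\|_{W^{1,\infty}}\le C_0(1+\|u\|_\cY)\log R$. Moreover $\nabla u\in\fM^-$, and every coefficient belongs to $\fM$.
\end{lemma}

\begin{proof}
By Lemma \ref{A1}(iii), $\|\nabla'\nabla u\|+\|\sigma\nabla^2u\|\le CR$. By \eqref{T}, when $v_1=H_1=0$ the $Q$ and $V_1$ components of $\cM_1^2w$ are $\Lambda Q/\rho$ and $\Lambda V_1/\rho$. Computing $Z_0^2u$ from $\cL u=0$, we therefore get
\[
|\p_1^2(q,v_1)|\le C_0\big(|Z_0^2u|+|\nabla'\nabla u|+R\sigma|\p_1^2u|+|\nabla u|^2\big).
\]
Since $\p_1H_1=-\nabla'\cdot H'$, it follows that $\|(\nabla'u,\p_1u^I)\|_{H^1}\le C_0R^2$. The remaining first derivatives are given by $\zeta$, so $[\nabla u]\le C_0R^2$.

Let $f=P'_N\nabla u$ and $X=1+\|u\|_\cY$. Then $\|f_M\|\le CXM^{-1/2}N^{-r}$ for all $M$. Hence $\|f\|\le CXN^{-r}$ and
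\begin{equation}\label{modulus}
\|f(\cdot+\tau e_1)-f\|_{L^2(\Omega)}\le C_0\tau^{1/2}\min\{XN^{-r},R^2\omega(\tau)\}.
\end{equation}
The averages of $f$ over $(x_1,x_1+\tau)$ and over $(x_1,x_1+2\tau)$ differ in $L^2(\R^2)$ by at most $\tau^{-1/2}$ times the left side. We sum over $\tau=2^{-j}$ and use the symmetry of $u$. This gives
\[
\|P'_N\nabla u\|_{L^\infty L^2}\le C_0XN^{-r}\log(NR),
\]
uniformly in $\eta$. Thus $\nabla u\in\fM^-$, and Bernstein's inequality in $x'$ gives the Lipschitz bound, because $r>1$. Finally
\[
\|P'_Nu\|_{L^\infty L^2}\le C\sum_{M\ge N/4}M^{1/2}\|P'_Nu_M\|\le CXN^{-1-r}.
\]
This bounds $\|u\|_\infty$ and shows that $u\in L^\infty_{x_1}H^2(\R^2)$. Hence $c-c(\eps,0)\in L^\infty_{x_1}H^2(\R^2)\subset\fM$.
\end{proof}

\begin{lemma}\label{comm}
For every coefficient $c$,
\begin{gather*}
M\|P_M(c-c(\eps,0))\|_{Y_M}+\|P_M(c\,\p u)\|_{Y_M}+\|P_M(c\,\p u\,\p u)\|_{Y_M^-}\ls M^{-1/2},\\
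\|[\sP,c]\p u\|_{Y_M^-}\ls M^{-3/2}.
\end{gather*}
\end{lemma}

\begin{proof}
Say that $f\in\fM^-$ has index $\mu>0$ if, after subtracting its constant part, $\|f_M\|_{Y_M^-}\ls M^{-\mu}$. The identity
\[
P_M(fg)=P_M\big(g\,P_{>M/16}f+P_{\le M/16}f\,P_{>M/16}g\big)
\]
and Lemmas \ref{A1}(i),(ii) and \ref{A2} show that products preserve the index. The gradient $\nabla u$ has index $1/2$. Since $\nabla c=c'\nabla u\in B^{1/2}$ and $\|f\|_{Y_M^-}\le CM^{r}\|f\|$, every coefficient has index $3/2-r>0$. Then so has $\nabla c=c'\nabla u$, and every coefficient has index $1$. Repeating this step, every coefficient has index $3/2$. Hence $c\,\p u\,\p u$ has index $1/2$.

For the commutator we may assume $c(\eps,0)=0$. Put $c^\flat=P_{\le M/16}c$, $c^\sharp=c-c^\flat$ and $\tilde f=\sum_{M/4\le K\le4M}f_K$. If $k$ is the kernel of $\sP$, then
\begin{equation}\label{commf}
[\sP,c]f=-\int\!\!\int_0^1k(y)\,(y\cdot\tau_{\vartheta y}\nabla c^\flat)\,\tau_y\tilde f\,d\vartheta\,dy+\sP(c^\sharp f)-c^\sharp\sP f .
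\end{equation}
We regard $\nabla c^\flat$ as a multiplier acting on $M^{-1}\tilde f$, and $f$, $\sP f$ as multipliers acting on $c^\sharp$. For $f=\p u$, Lemma \ref{A2} gives the stated bound. Since $\|\cdot\|_{Y_M}\le M^\gamma\|\cdot\|_{Y_M^-}$ and $c\in\fM$, we can now estimate $P_M(c\,\p u)=c\,\p u_M+[P_M,c]\p u$ in $Y_M$. Applied to $\nabla c$, this gives the estimate of $P_Mc$.
\end{proof}

We now remove the fast waves from $u_M$. For $M\ge2$ set $(\nu_0,\nu_2,\nu_3)=(1,\eps v_2,\eps v_3)$ and
\[
w^f=\frac\rho\Lambda\sum_{i,j}\nu_i\nu_j\,\Delta^{-1}Z_iZ_ju_M,\qquad u^{kl}=\p_k\p_l\Delta^{-1}u_M .
\]
Clearly
\begin{equation}\label{wf}
\|w^f\|\le C_0M^{-5/2-\beta}\|Z^2u\|_{B^{1/2+\beta}} .
\end{equation}

\begin{lemma}\label{filter}
The components $\hat Q$ and $\hat V_1$ of $u_M-w^f$ have the form
\begin{align}
\la\hat Q&=\sum_{k,l\ge2}H_k\,c\,u^{kl}+\sum_{k,l}(v_1c+H_1c)u^{kl}+G,\label{Qhat}\\
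\hat V_1&=\sum_{k\ge2,\ l\ge1}c\,u^{kl}+\sum_{k,l}(v_1c+H_1c)u^{kl}+G,\label{Vhat}
\end{align}
with various coefficients $c$ and remainders $G$ such that $\|G\|_{Y_M^-}\ls M^{-5/2}$.
\end{lemma}

\begin{proof}
Write $Z_iu=\sum_k\cM^i_k\p_ku$, where $\cM_k^0=-\cM_k$ and $\cM^i_k$ is the Kronecker symbol for $i=2,3$. Then $Z_iZ_ju=\sum\p_k(\cM_k^i\cM_l^j\p_lu)+\eps\sum c\,\p u\,\p u$. Each product $\cM_k^i\cM_l^j$ is a constant plus $\eps c$. Lemma \ref{comm} gives
\[
\Delta^{-1}Z_iZ_ju_M=\sum_{k,l}\cM^i_k\cM^j_l\,u^{kl}+\eps G .
\]
So, up to $\eps G$, the function $u_M-w^f$ is obtained by applying to $u_M$ the operator with symbol $1-\rho\Lambda^{-1}|\xi|^{-2}(\cT(\xi)+\eps v_1\xi_1)^2$, with the coefficients placed on the left. The terms containing $\eps v_1$ have the required form. By \eqref{T}, the $Q$ and $V_1$ components of $(|\xi|^2-\rho\Lambda^{-1}\cT(\xi)^2)w$ are
\[
(h\cdot\xi)\,\xi\cdot B+\Lambda^{-1}(h\cdot\xi)^2(Q-h\cdot B)\qquad\text{and}\qquad
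|\xi'|^2V_1-\xi_1\xi'\cdot V'+(h\cdot\xi)\sum_l\xi_l\,c\,V .
\]
The term with $\xi\cdot B$ does not contribute, because $\nabla\cdot H_M=0$. It remains to write $h\cdot\xi=\eps H'\cdot\xi'+\eps H_1\xi_1$.
\end{proof}

We call \emph{good} any finite sum of terms $c\,\nabla'u$, $c\,\p_1u^I$, $c\,v_1\p_1u$ and $c\,H_1\p_1u$. By \eqref{T}, $Z_0u$ is good. So is $\nabla A_1$.

\begin{lemma}\label{good}
We have $\|u^I_M\|_{G_M}\ls M^{-5/2}$, every good term belongs to $\cG$, and $v_1/x_1,\ H_1/x_1\in\fM$. Moreover $\|Lu_M\|_{Y_M}\ls M^{-3/2}$ for $M\ge2$.
\end{lemma}

\begin{proof}
Since $\Delta H_1=\Delta'H_1-\p_1\nabla'\cdot H'$, each component of $u_M^I$ has the form \eqref{Vhat}, up to a component of $w^f$. We apply $P_{\le2M}$ to this representation. By Lemma \ref{A1}(iii) and \eqref{wf}, the functions
\[
u^{kl}\ \ (k\ge2),\qquad \sigma u^{kl},\qquad P_{\le2M}G,\qquad P_{\le2M}w^f
\]
are $O(M^{-5/2})$ in $G_M$ and $O(M^{-1-\beta})$ in $L^\infty$. The second bound gives $\nabla u^I\in C^\beta$. Hence $v_1/\sigma$ and $H_1/\sigma$ are bounded and $C^\beta$ in $x'$, so they are multipliers on $G_M$. This proves the estimate of $u_M^I$.

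Each summand of a good term has the form $\tilde c\,\p u$, and now $\|\tilde c\,\p u_M\|_{G_M}\ls M^{-3/2}$. The same bound holds for $P_{\le2M}[P_M,\tilde c]\p u$, by Lemmas \ref{comm} and \ref{A1}(iii). So good terms belong to $\cG\subset\fM$. In particular $v_1/x_1=\int_0^1\p_1v_1(\vartheta x_1,x')d\vartheta\in\fM$, and likewise for $H_1$.

Finally $Lu_M=-[P_M,\la A_0]Z_0u-\sum_j[P_M,A_j]\p_ju$. We use \eqref{commf} and Lemma \ref{comm}. For $f=Zu$ we have $f\in\fM$ and $\|M^{-1}\tilde f\|\ls M^{-2}$. So we estimate the first term of \eqref{commf} by \eqref{mult2} and the other two by \eqref{mult1}. For $c=A_1$ and $f=\p_1u$ we have $\nabla c\in\fM$ and $\|c^\sharp\|\ls M^{-2}$. So we estimate the first term by \eqref{mult1} and the other two by \eqref{mult2}.
\end{proof}

\begin{lemma}\label{second}
We have $\|Z^2u\|_{B^{1/2+\beta}}+[\zeta]\le C_0+C_R\sqrt T$ on $[0,T]$. Moreover $\|\cL w^f\|\ls M^{-5/2-\beta}$.
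\end{lemma}

\begin{proof}
Let $U=Z_iZ_ju$. We differentiate \eqref{L}, writing $A_0\p_t=(\la A_0)Z_0$. The only variable coefficient of $\p_1$ is $A_1=v_1A_0-H_1E$. Therefore $LU$ is a sum of products of coefficients, of good terms, and of one factor among
\[
Zu,\qquad Z^2u,\qquad Z^k(v_1,H_1)\,\p_1Zu\ \ (k\le1),\qquad Z^k(v_1,H_1)\,\p_1u\ \ (k\le2).
\]
By Lemma \ref{A3}, $\cL U\in B^{1/2+\beta}$. For Lipschitz $c$ and $0<\mu<1$ we have the standard estimate $\|[\sP,c]\p U\|\ls M^{-\mu}\|U\|_{B^\mu}$, which also holds for $P_1$; see \cite[Lemma 2.100]{BCD}. Hence $\|\cL\sP U\|+\|\cL U_M\|\ls M^{-1/2-\beta}$, and \eqref{energy} gives the estimate of $Z^2u$. The estimate of $\cL w^f$ follows too, because the commutator of $\cL$ with a scalar function of $\eps u$ is a bounded matrix.

We turn to $\zeta$. Let $\mathcal Q$ denote sums of terms $c\,\p u\,\p u$. We take the curl of the equations for $v$ and $H$, and express $\p_1\nabla\cdot v$ by means of $-\nabla\cdot v=a(\eps Dq-h\cdot\eps DH)$. We find
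\begin{align*}
\rho D\zeta^v-D_H\zeta^H&=\mathcal Q,\\
(1+a\,h'\otimes h')D\zeta^H-D_H\zeta^v&=aH'\big(\eps D\p_1q-h'\cdot\eps D\nabla'H_1+h_1\eps D\nabla'\!\cdot H'\big)+H_1\nabla'\nabla\cdot v+\mathcal Q .
\end{align*}
If $g\in\cG$, then $\nabla'g$, $v\cdot\nabla g$ and $H\cdot\nabla g$ belong to $B^{1/2+\beta}$, by Lemma \ref{A3}. Also $Z_0\nabla'H\in B^{1/2+\beta}$. Applying $Z_0$ to
\[
\p_1q=-\rho Z_0v_1-\eps\rho\,v\cdot\nabla v_1+h\cdot\nabla H_1,
\]
we see that $Z_0\p_1q\in B^{1/2+\beta}+\mathcal Q$. By \eqref{bracket} and Lemma \ref{lip}, the right sides of the system for $\zeta$ are bounded in the norm $[\,\cdot\,]$.

The left side is a symmetric hyperbolic operator whose boundary matrix vanishes on $\Gamma$. Its evolution operator is bounded on $L^2(\Omega)$ and on $H^1(\Omega)$, with norm at most $C_0e^{C_RT}$, since no boundary term appears in the energy estimates. By the definition of $\mathsf K$, it has the same bound for $[\,\cdot\,]$. Duhamel's formula concludes the proof.
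\end{proof}

\section{The main a priori estimate}

It remains to estimate $\|u\|_\cY$. Fix $M\ge2$ and put
\[
w=u_M-P_{\le2M}w^f,\qquad b_N=M^{-3/2}N^{-r}.
\]
The spectrum of $w$ lies in $|\xi|\le4M$. The commutator $[\cL,P_{\le2M}]$ is bounded on $L^2$, and $\|f\|_{Y_M}\le CM^r\|f\|$. So Section 3 and Lemma \ref{A1} give
\begin{equation}\label{w}
\|w\|_{Y_M}+\|\cL w\|_{Y_M}+\|(\nabla'w,\p_1w^I,\sigma\p_1w)\|_{G_M}\ls M^{-3/2}.
\end{equation}

For $N\le4M$, let $(S,m)$ be either $(P'_N,1)$ or $(P'_{\le N},m_N)$. Let $k$ be the kernel of $S$ on $\R^2$, and $k_0=\int k$. We write
\[
d=d_N,\qquad W=Sw=(Q,V,B),\qquad w^{lo}=P'_{\le N/16}w,\qquad w^{hi}=w-w^{lo}.
\]
For any convolution operator we have the identity, used in \cite{CET},
\begin{equation}\label{cet}
[S,c]f=\int k(y)\,\delta_yc\,\tau_yf\,dy=\int k(y)\,\delta_yc\,\delta_yf\,dy+f\,(S-k_0)c .
\end{equation}

\begin{lemma}\label{block}
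We have
\begin{gather}
\|mW\|+N^{-1}\|m\nabla'W\|+N^{-1}\|mW\|_{L^2L^\infty}\ls b_N,\label{Wa}\\
\Big\|\frac{m\,\la Q}{d+|x_1|}\Big\|\ls\frac{b_N}\theta,\qquad \Big\|\frac{m\,V_1}{\theta+|x_1|}\Big\|\ls b_N,\label{Wc}
\end{gather}
and the same estimates hold for $M^{-1}\nabla W$. Moreover
\begin{equation}\label{Wb}
\|m(LW+\cR^{hi}+(S-k_0)\cR^{lo})\|\ls b_N,\qquad \|\cR^{hi}\|+\|\cR^{lo}\|\ls b_N/\theta,
\end{equation}
where
\[
\cR^{hi}=\int k(y)(A_0\delta_yv_1-E\delta_yH_1)\,\p_1\tau_yw^{hi}dy,\qquad
\cR^{lo}=(A_0P'_{>N/8}v_1-EP'_{>N/8}H_1)\,\p_1w^{lo}.
\]
\end{lemma}

\begin{proof}
Estimate \eqref{Wa} follows from \eqref{w} and Lemma \ref{A1}(i).

For \eqref{Wc} we apply $\tilde S=SP_{\le2M}$ to \eqref{Qhat} and \eqref{Vhat}; for the gradients we apply $M^{-1}\nabla\tilde S$. If $k,l\ge2$, then $\|m\tilde Su^{kl}\|\ls\theta^2b_N$ and $|H|\ls d\theta^{-3}$. Also $\|[\tilde S,H_kc]u^{kl}\|\ls N^{-1}\|u^{kl}\|\ls N^{-1}b_M$, and $N^{-1}\le d/\theta$. This takes care of the first sum in \eqref{Qhat}. In the first sum in \eqref{Vhat} we have $\|m\tilde Su^{kl}\|\ls\theta b_N$, and the commutator is $O(N^{-1}M^{-5/2})=O(\theta b_N)$. By Lemma \ref{good}, the second sums have the form $x_1F$ with $\|F\|_{Y_M}\ls M^{-3/2}$. Since $S$ commutes with $x_1$, Lemma \ref{A1}(i) bounds their contributions by $\|mSF\|\ls b_N$. Finally $\|m\tilde SG\|\ls N^\gamma M^{-1}b_N$, and $N^\gamma M^{-1}\le\min\{d,\theta\}$.

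To prove \eqref{Wb} we write
\[
S\cL w-\cL W=[S,v]\cdot\nabla w-A_0^{-1}E[S,H]\cdot\nabla w+[S,\la A_0^{-1}]\big(\sC(\nabla)-\eps ED_H\big)w .
\]
For a coefficient $c$ we have $\nabla'c\in\cG\subset C^\beta$, so $\|(S-k_0)c\|_\infty\ls N^{-r}$. Then \eqref{cet} gives $\|[S,c]f\|\ls N^{-r}\|f\|_{G_M}$. By \eqref{w},
\[
\big\|m\big(LW+A_0[S,v_1]\p_1w-E[S,H_1]\p_1w\big)\big\|\ls b_N .
\]
The contribution of $w^{hi}$ to the two commutators is $\cR^{hi}$, and $\|\cR^{hi}\|\ls N^{-1}M\|w^{hi}\|\ls b_N/\theta$.

If $w^{lo}\ne0$, then $N\ge16$ and the symbol of $S-k_0$ vanishes for $|\xi'|\le N/2$. Hence $[S,v_1]\p_1w^{lo}=(S-k_0)(f\p_1w^{lo})$ with $f=P'_{>N/8}v_1$, and similarly for $H_1$. We have $|f|\ls\sigma N^{-\beta}$. So moving $A_0$ inside $S-k_0$ produces an error $O(N^{-1-\beta}\|\sigma\p_1w\|)=O(b_N)$. Since $\nabla'(v_1,H_1)\in\fM$,
\[
\|\cR^{lo}\|\ls N^{-1-r}\|\p_1w^{lo}\|_{L^2L^\infty}\ls N^{-1-r}M^{-1/2}=b_N/\theta.\qedhere
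\]
\end{proof}

The next two lemmas recover the factor $\theta$ lost in \eqref{Wb}. For $y\in\R^2$ and a dyadic $K_*$ put
\begin{equation}\label{fg}
(f,g)=\sum_{K\ge K_*}(f^K,g^K),\qquad (f^K,g^K)=\delta_yP_K(v_1,H_1),\qquad \kappa=|y|K_*^{-\beta},\qquad \kappa_K=|y|K^{-\beta}.
\end{equation}
These functions are odd in $x_1$. Since $\nabla u^I\in\cG$, Lemma \ref{A3} and Bernstein's inequality give
\begin{equation}\label{fgest}
\begin{gathered}
\|(f^K,g^K)\|\ls K^{-3/2}\kappa_K,\qquad |(f,g)|\ls|x_1||y|^\beta,\\
\|(f,g)\|_\infty+\|\nabla(f,g)\|_{L^\infty L^2}+\|(f,g)/x_1\|_{L^\infty L^2}\ls\kappa .
\end{gathered}
\end{equation}
We also note that $|DH|+|D_HH|\ls|H|$, so that
\begin{equation}\label{dest}
|Dd|+|D_Hd|\ls d,\qquad |\nabla d|\le\theta^3,\qquad M^{-1}\le d\le C\theta .
\end{equation}

\begin{lemma}\label{phi}
There is $\theta_0=\theta_0(R)\in(0,1/2]$ such that, for $\theta\le\theta_0$, there exists a smooth function $\phi$ with
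\[
|D\phi-f|+|D_H\phi-g|\ls\kappa\theta,\qquad |\phi|+d|\nabla\phi|\ls\kappa\theta^2
\]
at all points where $|x_1|\le2^{20}d$ and $d\ge2N^\gamma/M$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{curlfree}
|Dg^K-D_Hf^K|\ls\kappa_K(1+K|x_1|).
\end{equation}
Let $\mathsf S=(K|y|)^{-1}\delta_yP_K$ if $K|y|\le1$, and $\mathsf S=P_K$ if $K|y|>1$ and $K\ge2$. Its kernel has mean zero and decays rapidly on the scale $1/K$. By \eqref{mhd3},
\[
D\mathsf SH_1-D_H\mathsf Sv_1=-[\mathsf S,v]\cdot\nabla H_1+[\mathsf S,H]\cdot\nabla v_1-[\mathsf S,H_1]\nabla\cdot v-H_1\mathsf S\nabla\cdot v .
\]
We expand the commutators by \eqref{cet}. The functions $\nabla v_1,\nabla H_1,\nabla\cdot v$ belong to $C^\beta$, and $|\nabla'(v_1,H_1)|\ls\sigma^\beta$. Also $|\mathsf Su^I|+\sigma^\beta|\mathsf Su|\ls K^{-1-\beta}$, by Lemmas \ref{good} and \ref{A1}(iii). So the right side is $O(K^{-1-\beta}(1+K|x_1|))$. This proves \eqref{curlfree} for $K|y|\le1$. For $K|y|>1$ we apply $\delta_y$; commuting it with $D$ and $D_H$ costs $|y|\|\nabla u^I_K\|_\infty\ls\kappa_K$. In the remaining case $K=1<|y|$, it is enough to note that $\p_tH$ is bounded.

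At a fixed time, let $X_l$ be the flow of the vector field $-H/\rho$. Then $\rho^{-1}D_H(F\circ X_l)=(\rho^{-1}D_HF)\circ X_l=-\p_l(F\circ X_l)$. Moreover $D(F\circ X_l)=(DF)\circ X_l$, because $[D,\rho^{-1}D_H]=0$ by \eqref{mhd}. Define
\[
l_K=\frac\theta{1+Kd},\qquad \phi^K=\int_0^\infty\varphi(l/l_K)\,\frac{g^K}\rho\circ X_l\,dl,\qquad \phi=\sum_{K\ge K_*}\phi^K,
\]
and write $\langle F\rangle=l_K^{-1}\int_0^{2l_K}|F\circ X_l|\,dl$.

Fix a point $x$ as in the statement, so that $|H(x)|\ge d\theta^{-3}$. If $\theta_0$ is small, then for $0\le l,l'\le2\theta$ we have
\[
|\nabla X_l|\le C,\qquad |(X_l)_1|\le2|x_1|,\qquad |X_l-X_{l'}|\ge\tfrac12|l-l'|\,|H(x)|/\rho(x).
\]
If $F$ has spectrum in $|\xi|\le2K$, then $|F|^2\le CK^3(1+K|\cdot|)^{-4}*|F|^2$. Integrating along the curve, we get $\int_0^{2l_K}|F\circ X_l|^2dl\ls K^2|H|^{-1}\|F\|^2$. Therefore
\begin{equation}\label{trace}
\langle F\rangle\ls K(l_K|H|)^{-1/2}\|F\|\ls\theta\Big(\frac{1+Kd}{Kd}\Big)^{1/2}K^{3/2}\|F\| .
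\end{equation}
If $F$ is odd, then $F/x_1$ has spectrum in the same ball, and $\|F/x_1\|\le CK\|F\|$ by Hardy's inequality. In this case \eqref{trace} holds with the extra factor $\min\{1,Kd\}$. Consequently
\[
\langle f^K\rangle+\langle g^K\rangle\ls\theta\kappa_K,\qquad l_K\langle\nabla g^K\rangle\ls\theta^2\kappa_K/d .
\]

By \eqref{dest}, $|Dl_K|+|D_Hl_K|+d|\nabla l_K|\ls l_K$. It follows that $|\phi^K|+d|\nabla\phi^K|\ls\theta^2\kappa_K$. An integration by parts in $l$ gives $D_H\phi^K=g^K+O(\langle g^K\rangle)$. By \eqref{curlfree}, along the curve we have $D(g^K/\rho)=\rho^{-1}D_Hf^K+O(\kappa_K(1+Kd))$. Hence, in the same way,
\[
D\phi^K=f^K+O\big(\langle f^K\rangle+\langle g^K\rangle+l_K\kappa_K(1+Kd)\big)=f^K+O(\theta\kappa_K).
\]
We conclude by summing over $K$.
\end{proof}

A \emph{cutoff of level $N$} is a smooth function $\chi$, supported in $|x_1|\le2^{20}d_N$, such that
\[
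|\chi|+|D\chi|+|D_H\chi|+d_N|\p_1\chi|+d_N\theta^{-3}|\nabla'\chi|\ls1 .
\]
By \eqref{dest}, $\chi_N=\varphi(x_1/d_N)$ is an example. A \emph{block of level $N$} is a pair $(\chi,W)$, with $\chi$ such a cutoff, of one of two kinds: either $W=P'_Nw$, or $W=P'_{\le N}w$ and $\chi$ is supported in $|x_1|\ge d_N$. In both cases $m\ge1$ on the support of $\chi$. Since $d_N\le d_{2N}\le8d_N$, the formula
\begin{equation}\label{decomp}
\chi_NP'_{\le N}w=\sum_{N'\le N}\chi_{N'}P'_{N'}w+\sum_{N'<N}(\chi_{2N'}-\chi_{N'})P'_{\le N'}w
\end{equation}
is a decomposition into blocks, with at most two of each level.

\begin{lemma}\label{key}
Let $(\chi,W)$ be a block of level $N$ with $\theta\le\theta_0$, and let $f,g,\kappa$ be as in \eqref{fg}. Assume that on $[0,T]$, for a constant $e$, the function $U$ satisfies
\begin{equation}\label{test}
LU=F^*+(\la F^0,0,0),\qquad \|U\|+M^{-1}\|\nabla U\|+\theta\|F^*\|+\|dF^0\|\le e .
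\end{equation}
Then, for $t\le T$,
\[
\Big|\int_0^t\!\!\int\chi\,(A_0f-Eg)\p_1W\cdot U\Big|\ls(\theta+T)\big(\kappa N+N^\gamma\min\{|y|^\beta,\kappa N\}\big)\,b_N\,e .
\]
\end{lemma}

\begin{proof}
The cutoff $\chi\,\varphi(Md/(2N^\gamma))$ is supported in $|x_1|\le CN^\gamma/M$. By \eqref{fgest} and \eqref{Wa} for $M^{-1}\p_1W$, its contribution is $O(TN^\gamma\min\{|y|^\beta,\kappa N\}b_Ne)$. So we may assume that $d\ge2N^\gamma/M$ on the support of $\chi$. Then $\Phi=\chi\phi$ satisfies
\begin{equation}\label{Phi}
|D\Phi-\chi f|+|D_H\Phi-\chi g|\ls\kappa\theta,\qquad |\Phi|+d|\nabla\Phi|\ls\kappa\theta^2,\qquad \|\nabla(\chi f,\chi g)\|_{L^\infty L^2}\ls\kappa .
\end{equation}
Put $\alpha_V=V\cdot\nabla\Phi$, $\alpha_B=B\cdot\nabla\Phi$ and
\[
z=\p_1(\Phi W)-z',\qquad z'=(0,\alpha_Ve_1,\alpha_Be_1).
\]
The purpose of $z'$ is to cancel a term of size $\la$. By Lemma \ref{block}, $z$ and its first component $z_Q$ satisfy
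\begin{equation}\label{z}
\|z\|\ls\kappa\theta Nb_N,\qquad \|\la z_Q/d\|\ls\kappa Nb_N .
\end{equation}

Call a term \emph{negligible} if its integral against $U$ at each fixed time is $O(\kappa Nb_Ne)$. This holds for terms that are $O(\kappa Nb_N)$ in $L^2$. After an integration by parts, it holds for $c\,\p F$ with $\|F\|\ls\kappa\theta b_N$. It also holds for $c\,W\,D\nabla\Phi$ and $c\,W\,D_H\nabla\Phi$. Indeed, with $F=D\Phi-\chi f$ we have
\[
W\,D\p\Phi=W\p(\chi f)+\p(FW)-F\p W+O(|\nabla\Phi||W|),
\]
and \eqref{Phi} and \eqref{Wa} apply; the case of $D_H$ is the same. We claim that
\begin{equation}\label{Lz}
Lz=\chi(A_0f-Eg)\p_1W+\text{negligible terms}.
\end{equation}

Write $LW=(F_1,F_2,F_3)$. By \eqref{Wb}, it is $O(b_N/\theta)$ in $L^2$ on the support of $\chi$. We have
\begin{equation}\label{leibniz}
L(\Phi W)=\Phi LW+(A_0D\Phi-ED_H\Phi)W+\la(\alpha_V,Q\nabla\Phi,0).
\end{equation}
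By \eqref{Phi} and \eqref{Wc}, this equals $\chi(A_0f-Eg)W+\la(\alpha_V,0,0)$ up to $O(\kappa\theta b_N)$ in $L^2$. The term $[L,\p_1](\Phi W)$ is bounded by $|\nabla(\Phi W)|+|\eps D(\Phi W)|$, and $|\eps DW|\ls|\nabla W|+|LW|$, so it is negligible. So is $\p_1(\chi(A_0f-Eg))W$. Hence, up to negligible terms,
\[
L\p_1(\Phi W)=\chi(A_0f-Eg)\p_1W+\la(\p_1\alpha_V,0,0).
\]
On the other hand,
\[
Lz'=\Big(\la\p_1\alpha_V-ah_1D\alpha_B,\ \ (\rho D\alpha_V-D_H\alpha_B)e_1,\ \ (D\alpha_B-D_H\alpha_V)e_1+ah_1(D\alpha_B)h\Big).
\]
Modulo terms $c\,W\,D\nabla\Phi$ and $c\,W\,D_H\nabla\Phi$, the equations for $W$ give
\begin{align*}
\rho D\alpha_V-D_H\alpha_B&=\nabla\Phi\cdot(F_2-\la\nabla Q),\\
D\alpha_B-D_H\alpha_V&=\nabla\Phi\cdot(F_3+hF_1)-(D_H\Phi)\nabla\cdot V,\\
h_1D\alpha_B&=h_1\nabla\Phi\cdot DB .
\end{align*}
Here $|\nabla\Phi|\ls\kappa\theta^2/d\le\kappa\theta N$, $|h_1\nabla\Phi|\ls\kappa\theta^2$, $|D_H\Phi|\ls\kappa$ and $|DB|\ls|\nabla W|+|LW|$. On the support of $\chi$, Lemma \ref{block} gives $\|\la\nabla Q/d\|\ls Mb_N/\theta$ and $\|\nabla\cdot V\|\ls Nb_N$. So the three right sides are $O(\kappa Nb_N)$ in $L^2$. The terms $\la\p_1\alpha_V$ cancel in $Lz$, and \eqref{Lz} follows.

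Finally, by \eqref{energy}, \eqref{test} and \eqref{z},
\[
\Big|\int_0^t\!\!\int Lz\cdot U\Big|\ls e\sup_{[0,T]}\big((1+T/\theta)\|z\|+T\|\la z_Q/d\|\big)\ls(\theta+T)\kappa Nb_Ne.\qedhere
\]
\end{proof}

\begin{lemma}\label{main}
If $\sqrt T\le\theta_0$, then $\|u\|_\cY\le C_0+C_RT^{1/4}$ on $[0,T]$.
\end{lemma}

\begin{proof}
\emph{Step 1: the energy of a block.} Let $(\chi,W)$ be a block of level $N$ that occurs in the decomposition \eqref{decomp} of $\chi_{4M}P'_{\le4M}w=\chi_{4M}w$, or let $(\chi,W)=(1-\chi_{4M},w)$ and $N=4M$. We claim that
\begin{equation}\label{claim}
\|\chi W(t)\|^2\le(C_0+C_R\sqrt T)\,b_N^2 .
\end{equation}
At $t=0$ this holds with the constant $C_0$, by \eqref{wf} and Lemma \ref{A1}(i). We apply \eqref{energy} to $\chi W$, and \eqref{leibniz} with $\chi$ in place of $\Phi$. By \eqref{Wc}, with norms taken over the support of $\nabla\chi$, the flux satisfies
\[
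\Big|\la\int\chi\,Q\,V\cdot\nabla\chi\Big|\ls\|\la Q/d\|\big(\|V_1\|+\theta^3\|V'\|\big)\ls b_N^2 .
\]
Therefore, by \eqref{Wb},
\begin{equation}\label{eblock}
\frac d{dt}\int\chi^2A_0W\cdot W=-2\int\chi^2W\cdot\big(\cR^{hi}+(S-k_0)\cR^{lo}\big)+O(b_N^2).
\end{equation}
If $\theta\ge\sqrt T$, the claim follows from \eqref{Wb}. Let $\theta<\sqrt T$. It suffices to show that the time integrals of the two terms on the right are $O((\theta+T)b_N^2)$.

\emph{Step 2: the term $\cR^{hi}$.} Fix $y$, take $K_*=1$ in \eqref{fg}, and put $U=\tau_yw^{hi}$. Summing \eqref{Wb} for $S=P'_{N'}$ over $N'>N/16$, we get $\|\cL w^{hi}\|\ls b_N/\theta$. Also $\|[\cL,\tau_y]w^{hi}\|\ls|y|Mb_N$. So \eqref{test} holds with $F^0=0$ and $e\ls(1+N|y|)b_N$.

In $\int\chi^2W\cdot(A_0f-Eg)\p_1U$ we integrate by parts in $x_1$. If the derivative falls on $\chi^2(A_0f-Eg)$, we get $O(|y|Nb_N^2)$. If it falls on $W$, we apply Lemma \ref{key} to the block $(\chi^2,W)$. Since $\gamma<\beta$, the time integral is $O((\theta+T)(1+N|y|)^2b_N^2)$. We then integrate against $k(y)\,dy$.

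\emph{Step 3: the term $\cR^{lo}$.} We may assume $N_1=N/16\ge1$. The term equals
\[
\int k(y')\int\cR^{lo}\cdot U\,dx\,dy',\qquad U=\delta_{y'}(\chi^2W).
\]
The integral of $|k|$ over $|y'|>1/(N\theta)$ is $O(\theta)$, so by \eqref{Wb} this region contributes $O(b_N^2)$. For the other $y'$ we have $|\delta_{y'}d|\le\theta/M\le d/2$, so $U$ is supported in $|x_1|\le32d_N\le2^{17}d_{N_1}$.

By \eqref{leibniz} and Lemma \ref{block}, $\chi^2W$ satisfies \eqref{test} with $F^0=V\cdot\nabla\chi^2$ and $e\ls b_N$. It follows that $\|Z_0(\chi^2W)\|\ls Mb_N$, and then that $\|[L,\tau_{y'}](\chi^2W)\|\ls|y'|Mb_N$. Thus $U$ satisfies \eqref{test} with $e\ls(1+N|y'|)b_N$. It does so at every level $N'\le N$, because $\theta$ and $d$ increase with the level.

We use \eqref{decomp} at level $N_1$, with $\p_1w$ in place of $w$, and add the block of level $N_1$ with cutoff $(1-\chi_{N_1})\varphi(x_1/(2^{17}d_{N_1}))$. On the support of $U$ this writes $\p_1w^{lo}$ as a sum of terms $\tilde\chi\,\p_1\tilde W$, with at most two blocks $(\tilde\chi,\tilde W)$ of each level $N'\le N_1$. If $\tilde k$ is the kernel of $P'_{\le N/8}$, then
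\[
P'_{>N/8}(v_1,H_1)=-\int\tilde k(y)\sum_{K\ge N_1}\delta_yP_K(v_1,H_1)\,dy .
\]
We apply Lemma \ref{key} with $K_*=N_1$, and note that $\int|\tilde k(y)|\kappa\,dy\le CN^{-r}$. The time integral is bounded by
\[
C_R(\theta+T)\sum_{N'\le N_1}N^{-r}(N')^{1+\gamma}b_{N'}b_N\ls(\theta+T)b_N^2,
\]
again because $\gamma<\beta$. This proves \eqref{claim}.

\emph{Step 4: summation.} Let $X=C_0+C_RT^{1/4}$. By \eqref{decomp} and \eqref{claim}, $\|w\|\le CXb_1$ and $\|w-\chi_NP'_{\le N}w\|\le CXb_N$. In particular $\|w\|_{L^2(|x_1|\ge2d_N)}\le CXb_N$. Since $d_{N'}/d_N\le(N'/N)^\gamma$ for $N'\le N$,
\[
m_N\le CN^{-3}+C\sum_{N'\le N}(N'/N)^3\,\mathbf 1_{\{|x_1|\ge2d_{N'}\}} .
\]
Hence $\|m_Nw\|\le CXb_N$. By Lemma \ref{A1}(i), $\|P'_Nw\|\le\|\chi_NP'_Nw\|+\|m_NP'_Nw\|\le CXb_N$. So $\|w\|_{Y_M}\le CXM^{-3/2}$. The part $P_{\le2M}w^f$ of $u_M$ is estimated by \eqref{wf} and Lemma \ref{second}. The low frequency part $P_1u$ is estimated by \eqref{energy} with $w=\tilde w=u$.
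\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
The Cauchy problem for \eqref{L} has a unique local $H^\infty$ solution. It continues as long as $\|\nabla u\|_\infty$ stays bounded and $\eps u$ stays in a compact subset of $\mathcal U$, see \cite[Chapter 2]{Majda}. It is symmetric by uniqueness, it satisfies $\nabla\cdot H=0$, and $\cN$ is continuous in time. Assume \eqref{boot}, with $T$ small in terms of $R$. Lemmas \ref{second}, \ref{main} and \ref{lip} give $\cN(t)\le C_0\log R$. Since $|\p_t(\eps u)|\le C_R$, the values of $\eps u$ stay at a positive distance from the complement of $\cK$. We first fix $R>2R_*$ with $C_0\log R\le R/2$, and then $T$. The usual continuity argument concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{th-uniform}}

We approximate the reflected datum by smooth symmetric data. Mollification alone creates a fast wave that is too large for the norm of $Z^2u$, so we add a corrector.

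\begin{lemma}\label{approx}
There exist $R_*$ and $\cK_0$, depending only on $s,\rho,I_0,R_0$, with the following property. For $\la$ and $u_0$ as in Theorem \ref{th-uniform}, there are $\eta_j\to0$ and data $u_0^j$, converging to $u_0$ in $L^2(\Omega)$, that satisfy the hypotheses of Proposition \ref{apriori} with $\eta=\eta_j$, for every value of $R$.
\end{lemma}

\begin{proof}
In this proof $\la$ is fixed, $u$ denotes initial values, $Z_0^ku$ is computed from the equations, and $C_0$ depends only on $s,\rho,I_0,R_0$.

\emph{Step 1: reduction to smooth data on $\overline\Omega$.} If $v_1=H_1=0$ on $\Gamma$, the other conditions in \eqref{compat} are equivalent to $\p_1q=\p_1Z_0q=0$ on $\Gamma$, and they imply $Z_0H_1=Z_0^2H_1=0$ there. By \eqref{T},
\begin{equation}\label{Z0q}
Z_0q=-\Lambda\nabla\cdot v+h\cdot(h\cdot\nabla)v-\eps v\cdot\nabla q .
\end{equation}
So the condition $\p_1Z_0q=0$ prescribes $\p_1^2v_1|_\Gamma$ in terms of the traces of $u,\nabla u,\nabla'\nabla u$.

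Approximate $u$ in $H^s(\Omega)$ by functions in $H^\infty(\Omega)$. Apply $P_S$, which is bounded on every $H^k(\Omega)$, to the magnetic field. With a bounded lifting of the first three traces, restore first $v_1=\p_1q=0$ and then the value of $\p_1^2v_1$. The corrections are smooth and tend to zero in $H^s$. After enlarging $R_0$ and $I_0$ slightly, we may thus assume $u\in H^\infty(\Omega)$. It suffices to construct $u^\eta\to u$ for which the required bounds hold for all small $\eta$.

\emph{Step 2: construction.} Let $\bar u$ be the symmetric extension of $u$. Take an even $k\in C_c^\infty(-1,1)$ with $\int k=1$ and $\int z^2k=0$. Put $k_\eta=\eta^{-1}k(x_1/\eta)$, and let $J$ be the convolution with $k_\eta$ in $x_1$. There is an odd $\Xi\in C_c^\infty(-1,1)$ with $\Xi''(z)=zk(z)$. We obtain $u^\eta$ from $J\bar u$ by adding to the component $v_1$ the function
\[
\eta^2\,\Xi(x_1/\eta)\,\frac{2\psi(x')}{\Lambda(0,x')},\qquad \psi=(\p_1h_1\ h'\cdot\p_1v')|_\Gamma .
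\]
Then $u^\eta\in H^\infty(\R^3)$ is symmetric, its magnetic field is divergence free, and $u^\eta\to\bar u$ in $L^2\cap L^\infty$. For small $\eta$,
\[
\|u^\eta\|_{W^{1,\infty}}+\eta^{1/2}\|\nabla u^\eta\|_{H^1}+\eta^{-1/2}\|\nabla(u^\eta-\bar u)\|\le C_0 .
\]
Hence $\mathsf K(\tau,\nabla u^\eta)\le C_0\min\{\tau\eta^{-1/2},\tau+\eta^{1/2}\}$, which gives $[\nabla u^\eta]\le C_0$.

\emph{Step 3: the norm in $\cY$.} Let $\delta_\Gamma$ be the Dirac mass in $x_1$. We have $\Delta\bar u=F+2g_0\delta_\Gamma$ and $\nabla F=F'+2e_1g_1\delta_\Gamma$. Here $g_0$ is the trace of $\p_1u$ for the even components, $g_1$ is the trace of $\Delta u$ for the odd ones, and the other entries vanish. Since $|s-3|<1/2$, we have $\|F'\|_{H^{s-3}(\R^3)}\le C_0$, and $\|g_i\|_{H^{r-i}(\R^2)}\le C_0$ by the trace theorem. So, for $M\ge2$, $P_MJ\bar u$ is the sum of a function of $L^2$ norm at most $C_0M^{-s}$ and of terms $M^{-2-i}\sP(k_\eta g_i)$, $i=0,1$.

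For $g\in H^\infty(\R^2)$ we have
\[
\|P'_{>N}\sP(k_\eta g)\|\le CM^{1/2}\|P'_{>N}g\|,\qquad \|(1+M|x_1|)^n\sP(k_\eta g)\|\le CM^{1/2}(\|g\|+C_g\eta).
\]
The second estimate is immediate for $M\eta\le1$. For $M\eta>1$ we write $\sP=M^{-2j}\tilde\sP\Delta^j$ with $2j\ge n$. Whatever $R$ is, $m_N\le2N^{-3}(1+M|x_1|)^n$ and $m_N\le2$. Hence $\|J\bar u\|_\cY\le C_0$ for small $\eta$. The Laplacian of the corrector is $\eta$ times a sum of terms of the type $k_\eta g$, with other profiles $k$, so its norm in $\cY$ tends to zero.

\emph{Step 4: the norm of $Z^2u^\eta$.} We have $\|Z^2u\|_{H^{s-2}(\Omega)}\le C_0$, and the odd components vanish on $\Gamma$ by Step 1. So the symmetric extension of $Z^2u$ is bounded by $C_0$ in $H^{1/2+\beta}(\R^3)$. By interpolation, it suffices to show that $Z^2u^\eta$ converges to this extension in $L^2$ and stays bounded in $H^1$.

On $|x_1|>\eta$ we have convergence in all Sobolev norms. In the strip $|x_1|\le\eta$, let $O(\eta^i)$ refer to the norms of $L^\infty_{x_1}H^j(\R^2)$ for all $j$, with constants depending on $u$. We have to show that $Z^2u^\eta$ and $\p_1Z^2u^\eta$ are $O(1)$.

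The function $Y=(\bar u,\nabla'\bar u,\p_1\bar u^I)$ is continuous and piecewise smooth. Let $[\![\cdot]\!]$ denote the jump across $\Gamma$. For smooth $\mathcal F$,
\[
\p_1^2\mathcal F(JY)=[\![\p_1\mathcal F(Y)]\!]\,k_\eta+O(1).
\]
The corrector contributes an unbounded term only through the argument $\p_1v_1$. Now $Z_0v_1$ is a smooth function of $Y$. It is odd, so its normal derivative has no jump, and the coefficient of $\p_1v_1$ in it vanishes on $\Gamma$. Hence $\p_1^2Z_0v_1^\eta=O(1)$.

By \eqref{Z0q}, $Z_0q=\mathcal F(Y)+h_1h'\cdot\p_1v'$, and compatibility gives $[\![\p_1\mathcal F(Y)]\!]=-2\psi$. Moreover $\p_1^{2+i}J\bar v'=2\p_1v'|_\Gamma\,\p_1^ik_\eta+O(1)$ for $i=0,1$. Therefore
\[
\p_1^2Z_0q^\eta=-2\psi k_\eta+\psi(4k_\eta+2x_1\p_1k_\eta)-2\psi\,\eta^{-1}\Xi'''(x_1/\eta)+O(1)=O(1).
\]
Since $Zu^\eta$ is a good term, $Zu^\eta$, $\p_1Zu^\eta$ and $\eta\,\p_1^2Zu^\eta$ are $O(1)$. This settles $\nabla'Zu^\eta$. Finally, by \eqref{L}, for the datum $u^\eta$ we have
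\[
A_0Z_0^2u=-\sC(e_1)\p_1Z_0u-\eps A_1\p_1Z_0u-\eps(Z_0A_1)\p_1u+\sum c\,\nabla'Z_0u+\sum c\,Zu\,Zu .
\]
The first term involves only $\p_1Z_0(q,v_1)$, and $A_1$ and $Z_0A_1$ are $O(\eta)$. So the right side and its normal derivative are $O(1)$.
\end{proof}

Let $u^j$ be the solutions on $[0,T]$ given by Lemma \ref{approx} and Proposition \ref{apriori}. Any two Lipschitz solutions satisfy
\[
|L(u-\tilde u)|\le C|u-\tilde u|\big(|\nabla\tilde u|+|Z_0\tilde u|\big),
\]
where $L$ has the coefficients of $u$. The boundary terms in the energy identity on $\Omega$ vanish by \eqref{bc}. Hence
\begin{equation}\label{stab}
\|u(t)-\tilde u(t)\|\le C\|u(0)-\tilde u(0)\| .
\end{equation}
Here $C$ depends on the spatial Lipschitz norms and on the range of the pressures, but not on $\la$. This proves uniqueness and stability. It also shows that $u^j$ converges in $C([0,T];L^2)$ to a Lipschitz solution $u$ with datum $u_0$.

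The bound on $Z^2u$ passes to the limit. By Lemma \ref{A1}(iii), $\|\nabla^i(\sigma^2u^j_M)\|\ls M^{i-s}$ for $0\le i\le3$, which gives the bound on $\sigma^2u$. Since $\eta_j\to0$, Lemma \ref{lip} gives $\mathsf K(\tau,\nabla u)\ls\tau^{1/2+\gamma}$, so $u$ is bounded in $H^{3/2}(\Omega)$. For the same reason, \eqref{modulus} holds for $u$ with $\omega(\tau)=\tau^\gamma$. For small $\alpha>0$ its right side is then $O(\tau^{1/2+\alpha}N^{-1-2\alpha})$. The averaging argument of Lemma \ref{lip} bounds $P'_N\nabla u$ by $C_RN^{-1-2\alpha}$ in $C^\alpha([0,\infty);L^2(\R^2))$. By Bernstein's inequality, $\nabla u$ is bounded in $C^\alpha(\overline\Omega)$. This proves \eqref{uniform}. By interpolation $u\in C([0,T];H^1\cap C_b^1)$, and the equations show that $u\in C^1(\overline{Q_T})$. \qed

\section{Proof of Theorem \ref{th-conv}}

We extend $u=u^\la$ symmetrically to $\R^3$. The projections $P_S$ and $P_G$ then become those of the whole space. Constants are independent of $\la$. With $\overline A=A_0(0)$, system \eqref{L} reads
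\[
\overline A\p_tu+\la\sC(\nabla)u=\mathcal F:=-\la(A_0-\overline A)Z_0u-\sum_jA_j\p_ju .
\]
The source $\mathcal F$ is a good term. Applying Lemma \ref{good} to the approximate solutions, we see that $u$ and $\mathcal F$ are bounded in $B^{3/2}$. Since $|\mathcal F|\le C|u||\nabla u|$, the source is also bounded in $L^1$.

The pair $(q,P_Gv)$ solves an acoustic system with constant coefficients and speed proportional to $\la$. The Strichartz estimate \cite[Chapter 8]{BCD}
\[
\|e^{\pm it\sqrt{-\Delta}}f_M\|_{L^\ell(\R;L^{\tilde\ell}(\R^3))}\le CM^{2/\ell}\|f_M\|,\qquad 2<\ell<\infty,\quad \frac1\ell+\frac1{\tilde\ell}=\frac12,
\]
and Duhamel's formula give $\|P_M(q,P_Gv)\|_{L^\ell(0,T;W^{1,\tilde\ell})}\le C\la^{-1/\ell}M^{2/\ell-1/2}$. For $\ell>4$ we can sum over $M$, and we obtain \eqref{rate1}.

Since $\rho^{-1}\nabla p$ is a gradient and $|\rho-\overline\rho|\le C/\la$, equation \eqref{mhd2} gives
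\begin{equation}\label{sol}
\big\|\p_tP_Sv+P_S(v\cdot\nabla v-\overline\rho^{\,-1}H\cdot\nabla H)\big\|\le C/\la .
\end{equation}
So $(P_Sv,H)$ is bounded in $H^1$, and its time derivative is bounded in $L^2$. A subsequence converges in $C([0,T];L^2_{loc})$. By \eqref{rate1}, \eqref{sol} and \eqref{mhd3}, the limit $(v^\infty,H^\infty)$ solves \eqref{limit}. As a weak limit of $(v,H)$, it is bounded in $C^{1,\alpha}(\overline\Omega)\cap H^1(\Omega)$. The $L^2$ energy estimate shows that it is unique in this class.

Let $V=P_Sv-v^\infty$ and $B=H-H^\infty$. We subtract \eqref{limit} from \eqref{sol} and \eqref{mhd3}, and multiply by $\overline\rho V$ and $B$. The terms in which $v^\infty\cdot\nabla$ or $H^\infty\cdot\nabla$ acts on $V$ or $B$ cancel after integration. For $\mathcal E=(\overline\rho\|V\|^2+\|B\|^2)^{1/2}$ we get
\begin{equation}\label{diff}
\mathcal E'\le C\Big(\mathcal E+\la^{-1}+\big\||\nabla u||P_Gv|\big\|+\big\|(|u|+|v^\infty|+|H^\infty|)|\nabla P_Gv|\big\|\Big).
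\end{equation}
The last two terms are at most $C\|P_Gv\|_{W^{1,\tilde\ell}}$, so \eqref{rate2} follows from \eqref{rate1}. The convergence of $H^\la$ in $C^1_b$ follows by interpolation with the bound in $C^{1,\alpha}$.

Assume now that $u_0^\la$ converges in $L^2$. For fixed $M$, the acoustic propagator composed with $P_{\le M}$ is bounded from $L^2$ to $L^\infty$. By the dispersive estimate, its norm from $L^1$ to $L^\infty$ is at most $C_M(1+\la t)^{-1}$. We approximate the limit of the data by functions in $L^1\cap L^2$, and use the $L^1$ bound on $\mathcal F$. This shows that $\|P_{\le M}(q,P_Gv)\|_\infty\to0$ uniformly on $[t_0,T]$. Also $\|P_{\le M}V\|_\infty\to0$ by \eqref{rate2}, while $\|P_{>M}(q,v-v^\infty)\|_\infty\le C/M$ by the Lipschitz bound. Hence $(q,v-v^\infty)\to0$ uniformly on $[t_0,T]\times\overline\Omega$. By interpolation, the convergence holds in $C([t_0,T];C_b^1(\overline\Omega))$. \qed

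\section{Proof of Theorem \ref{th-wp}}

By \eqref{L} and the assumption on the data, $\|\p_tu(0)\|\le C$. We have $u\in C^1([0,T];L^2)$, and we apply \eqref{stab} to $u$ and its translates in time. This gives $\|\p_tu(t)\|\le C$ on $[0,T]$. By \eqref{L} again, $\la\|\nabla q\|+\la\|\nabla\cdot v\|\le C$. Therefore
\[
\|\nabla(q,P_Gv)\|+\|(q,P_Gv)\|_{L^6}\le C/\la .
\]
Since $\nabla u$ is bounded in $L^3$, the last two terms in \eqref{diff} are $O(\la^{-1})$, which gives the stated rate. The $L^6$ bound shows that $\|P_{\le M}(q,P_Gv)\|_\infty\to0$ uniformly on $[0,T]$. The argument at the end of Section 6 then applies with $t_0=0$. \qed

\appendix
\section{Properties of the anisotropic spaces}

We use the notation of Section 3. The only assumption on $H$ is $|H|+|\nabla H|\le R$. The constants depend only on $s$ and on the symbols of the multipliers.

\begin{lemma}\label{A1}
{\rm(i)} For $N\le4M$, each of the weights $\mathsf m=m_N$, $d_N+|x_1|$, $\theta+|x_1|$ satisfies
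\[
\mathsf m(x+y)\le C\,\mathsf m(x)(1+M|y_1|+N|y'|)^{2n}.
\]
Consequently, the multipliers with symbols $\psi(\xi/M)$ or $\psi(\xi'/N)$, $\psi\in C_c^\infty$, are bounded on the $L^2$ spaces with these weights and their quotients. Moreover $\|m_NP'_{\le N}f\|_{L^2L^\infty}\le CN\|m_Nf\|$ and $\|\tau_yf\|_{Y_M}\le C(1+M|y|)^{2n}\|f\|_{Y_M}$.

{\rm(ii)} If $K\ge M/16$, then $\|f\|_{Y_M}\le C\|f\|_{Y_K}$. This estimate and the preceding one also hold for the spaces $Y^-$.

{\rm(iii)} If $f$ has spectrum in $|\xi|\le8M$, then
\begin{gather*}
\|\nabla'f\|_{G_M}+\|\sigma_Mf\|_{G_M}+\|\sigma_M^\beta f\|_{L^2L^\infty}+M^{-1/2}\|\sigma_M^\beta f\|_\infty\le C\|f\|_{Y_M},\\
\|f\|_{G_M}\le C\|f\|_{Y_M^-},\qquad \|\nabla'f\|+M^{-1/2}\|f\|_\infty\le CM^{1-\beta}\|f\|_{G_M}.
\end{gather*}

{\rm(iv)} We have $\|\delta_yf\|\le C|y|^\beta\|f\|_{G_M}$ for $y\in\R^2$. Bounded functions that are uniformly $C^\beta$ in $x'$ are multipliers on $G_M$.
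\end{lemma}

\begin{proof}
(i) We have $d_N\ge1/M$ and $|\delta_yd_N|\le\theta^3|y|\le CN|y|d_N$. Since $(Md_N)^{-n}\le N^{-3}$, replacing $|x_1|$ by $|x_1|+1/M$ changes each of the weights by a bounded factor. The inequality follows. The consequences are obtained from the rapid decay of the kernels and from Young's inequality.

(ii) For fixed $N$, the width $d_N$ decreases as $M$ increases, so $m_N$ increases. Changing $M$ or $N$ by a bounded factor changes $m_N$ by a bounded factor.

(iii) Let $\|f\|_{Y_M}=1$. For dyadic $J\le M$ put
\[
\Sigma_J=\{J\le\sigma_M<2J\},\qquad N_J=\min\{(JM^2)^{1/3},J^{1/\gamma}\}\ge J .
\]
Then $\sum_J(J/N_J)^\mu\le C_\mu$ for every $\mu>0$. Since $Md_N\le N^3M^{-2}+N^\gamma$, we have $m_N\ge1/C$ on $\Sigma_J$ when $N\le N_J$. The set $\Sigma_J$ is a union of planes $x_1=\text{const}$, and so
\[
\|f\|_{L^2(\Sigma_J)}\le CN_J^{-r},\qquad \|P'_Nf\|_{L^2(\Sigma_J)}\le C(N+N_J)^{-r}.
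\]
The first three terms are now estimated by Bernstein's inequality in $x'$ and the sums
\[
\sum_{J,N}J^\beta N(N+N_J)^{-r}\le C,\qquad \sum_J(J/N_J)^r\le C,\qquad \sum_JJ(N+J)^{-r}\le CN^{-\beta}.
\]
The fourth follows from the third by Bernstein's inequality in $x_1$, because $\sigma_M(x+y)\le\sigma_M(x)(1+M|y|)$. The same argument with $\beta-\gamma$ in place of $\beta$ gives $\|\nabla'f\|+\|\sigma_Mf\|\le C\|f\|_{Y_M^-}$, which controls $\|f\|_{G_M}$. The last inequality follows from $\sum_{N\le16M}N^{1-\beta}\le CM^{1-\beta}$.

(iv) This follows from the equivalence of $\sup_NN^\beta\|P'_Nf\|$ and $\|f\|+\sup_y|y|^{-\beta}\|\delta_yf\|$.
\end{proof}

\begin{lemma}\label{A2}
The spaces $\fM$ and $\fM^-$ are translation invariant subalgebras of $L^\infty$, and
\begin{align}
\|cf\|_{Y_M}&\le C\|c\|_\fM\|f\|_{Y_M},\qquad \|cf\|_{Y_M^-}\le C\|c\|_{\fM^-}\|f\|_{Y_M^-},\label{mult1}\\
\|cf\|_{Y_M}&\le C\|c\|_{\fM^-}\big(\|f\|_{Y_M}+M^{1/2}\|f\|\big).\label{mult2}
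\end{align}
\end{lemma}

\begin{proof}
The imbedding in $L^\infty$ holds because $r-\gamma>1$, and it takes care of the terms $\|m_Ncf\|$. We may assume that $c$ has no constant part. Then
\[
P'_{>N}(cf)=P'_{>N}\big(c\,P'_{>N/4}f+P'_{>N/4}c\ P'_{\le N/4}f\big).
\]
This gives the algebra property. For \eqref{mult1} and \eqref{mult2} we estimate the factors of the last product in $L^\infty L^2$ and $L^2L^\infty$, with $\|P'_{\le N/4}f\|_{L^2L^\infty}\le C\sum_{K\le M}K\|P'_Kf\|$. For \eqref{mult2} we also use
\[
\sum_KK\min\{M^{-1/2},K^{-r}\}\le CM^{-\beta/(2r)}\le CN^{-\gamma}.\qedhere
\]
\end{proof}

\begin{lemma}\label{A3}
We have $\cG\subset B^{3/2}\cap C^\beta\cap\fM$. If $g\in\cG$ and $u\in\cY\cap W^{1,\infty}$, then the following functions belong to $B^{1/2+\beta}$, with the corresponding estimates:
\[
\nabla'g;\qquad fg\ \ (f\in B^{1/2+\beta});\qquad f\p_1g\ \ (f\in\cG\text{ odd});\qquad f\p_1u\ \ (f\in B^{1/2+\beta}\text{ odd}).
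\]
\end{lemma}

\begin{proof}
The imbedding in $C^\beta$ and the assertion on $\nabla'g$ follow from Lemma \ref{A1}(iii). Also
\[
\|P'_Ng\|_{L^\infty L^2}\le C\sum_{M\ge N/4}M^{-1}N^{-\beta}\|g\|_\cG\le CN^{-r}\|g\|_\cG .
\]
For a product $fF$, write $fF=\sum_K(F_KP_{\le K}f+f_KP_{\le K/2}F)$. The term with index $K$ has spectrum in $|\xi|\le4K$, so it is enough to bound it by $CK^{-1/2-\beta}$ in $L^2$. We normalize all norms to $1$.

For $fg$ we use $\|g_K\|\le K^{-3/2}$, $\|P_{\le K}f\|_\infty\le CK^{1-\beta}$ and $g\in L^\infty$.

For $f\p_1g$ we use $|P_{\le K}f|\le C\sigma^\beta$ and $\|\sigma^\beta\p_1g_K\|\le CK^{-1/2-\beta}$, together with $\|f_K\|\le K^{-3/2}$ and $\|P_{\le K/2}\p_1g\|_\infty\le CK^{1-\beta}$.

For $f\p_1u$, the imbedding $B^{1/2+\beta}\subset C^\beta(\R;L^2(\R^2))$ and oddness give $\|P_{\le K}f(x_1,\cdot)\|_{L^2(\R^2)}\le C\sigma^\beta$. We combine this with $\|\sigma^\beta\p_1u_K\|_{L^2L^\infty}\le CK^{-1/2-\beta}$ and $\p_1u\in L^\infty$.
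\end{proof}

\end{document}
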